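\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\HS}{\mathrm{HS}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A Short Proof of the Uniform Weyl Law for the Twisted Laplacian on Typical Hyperbolic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gong's uniform Weyl law for the Laplacian twisted by a real harmonic $1$-form of bounded $L^2$ norm on typical hyperbolic surfaces of high genus. We bound the difference of the twisted and untwisted resolvents in Hilbert--Schmidt norm, integrate it along a circular arc, and count eigenvalues by Schur triangularization. The proof needs no hypothesis on separating geodesics. It also avoids the decay of supremum norms of harmonic forms used in the original argument, which we show does not hold.
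\end{abstract}

\noindent\textbf{Keywords:} Weyl law, Twisted Laplacian, Hilbert--Schmidt perturbation, Random hyperbolic surfaces

\section{Introduction}

To count the closed geodesics of a hyperbolic surface according to their homology, one twists the Laplacian by a harmonic form; see Phillips--Sarnak \cite{PS}, Katsuda--Sunada \cite{KS} and Anantharaman \cite{An}. We are concerned with real twists, which destroy self-adjointness.

\begin{definition}
Let $X$ be a closed oriented hyperbolic surface with Laplacian $\Delta\le 0$, and let $\mathcal H^1(X,\mathbb R)$ be its space of real harmonic $1$-forms. The Laplacian twisted by $\omega\in\mathcal H^1(X,\mathbb R)$ is
\[
\Delta_\omega u=\Delta u-2\langle\omega,du\rangle+|\omega|^2u,\qquad u\in H^2(X).
\]
\end{definition}

This operator has compact resolvent on $L^2(X)$. For $I\subset\mathbb R$, let $N_\omega(I)$ be the number of eigenvalues of $-\Delta_\omega$ with real part in $I$, counted with algebraic multiplicity. In particular, $N_0$ counts the eigenvalues of $-\Delta$.

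\subsection{The untwisted Weyl law in high genus}

Write $\Inj_x(X)$ for the injectivity radius at $x$ and $\Inj(X)$ for its minimum. Let $\mathcal A_g$ be the set of surfaces of genus $g$ such that
\begin{equation}\label{Ag}
\Inj(X)\ge g^{-\frac1{24}}(\log g)^{\frac9{16}},\qquad
\Vol\{x:\Inj_x(X)<\tfrac16\log g\}\le g^{-\frac13}\Vol(X).
\end{equation}
Its Weil--Petersson probability tends to $1$ as $g\to\infty$, by Mirzakhani \cite{Mi} and Monk \cite{Mo}. The Plancherel measure of the hyperbolic plane $\mathbb H$ is
\[
d\nu(\lambda)=\frac1{4\pi}\mathbf 1_{[\frac14,\infty)}(\lambda)\tanh\Big(\pi\sqrt{\lambda-\tfrac14}\Big)\,d\lambda .
\]

\begin{theorem}[Monk, {\cite[Theorem 5]{Mo}}]\label{monk}
There are universal constants $C_0,g_0$ such that for $g>g_0$, $X\in\mathcal A_g$ and $0\le a\le b$,
\[
-C_0\sqrt{\frac{b+1}{\log g}}\le\frac{N_0([a,b])}{\Vol(X)}-\nu([a,b])\le
C_0\sqrt{\frac{b+1}{\log g}}\left[\log\left(2+(b-a)\sqrt{\frac{\log g}{b+1}}\right)\right]^{\frac12}.
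\]
\end{theorem}

The case $a<0\le b$ follows from the case $a=0$, and we use the theorem in this range too.

\subsection{Main results}

We prove that the same estimate holds after twisting.

\begin{theorem}\label{main}
There are universal constants $C,g_1$ with the following property. Let $g>g_1$, $X\in\mathcal A_g$, and let $\omega\in\mathcal H^1(X,\mathbb R)$ satisfy $\|\omega\|_{L^2}\le g^{1/8}$. Then for all $a\le b$ with $b\ge0$,
\[
-C\sqrt{\frac{b+1}{\log g}}\le\frac{N_\omega([a,b])}{\Vol(X)}-\nu([a,b])\le
C\sqrt{\frac{b+1}{\log g}}\left[\log\left(2+(b-a)\sqrt{\frac{\log g}{b+1}}\right)\right]^{\frac12}.
\]
\end{theorem}

The main theorem of Gong \cite[Theorem 1.2]{Go} is this estimate for $\|\omega\|_{L^2}\le c$, $g>g_c$ and $X\in\mathcal A_g\cap\mathcal L_g$. Here $\mathcal L_g$ is an event of Nie--Wu--Xue \cite{NWX} that excludes short separating multi-geodesics. Gong's statement follows from Theorem \ref{main} with $g_c=\max(g_1,c^8)$, and the event $\mathcal L_g$ is not needed.

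As in \cite{Go}, we take Theorem \ref{monk} as known, and the task is to compare $N_\omega$ with $N_0$. Our comparison uses only the Plancherel formula on $\mathbb H$ and textbook operator theory.

\begin{remark}
The argument of \cite{Go} relies on the claim \cite[Theorem 4.1]{Go} that $\|\omega\|_{L^\infty}/\|\omega\|_{L^2}$ tends to $0$ uniformly on typical surfaces. A dimension count, given in the appendix, shows that this claim is false. Our proof therefore also closes a gap. It does not address the results on small eigenvalues in \cite[Theorems 1.3 and 1.4]{Go}, whose proofs use the same claim.
\end{remark}

\subsection{Related works}

Comparison theorems for the counting functions of non-self-adjoint perturbations go back to Markus--Matsaev \cite{MM}. Their method opens an artificial gap in the unperturbed spectrum and then estimates the zeros of a perturbation determinant. Sj\"ostrand \cite{Sj1,Sj2} developed it for damped waves, and Shkalikov \cite{Sh} combined it with Hilbert--Schmidt bounds. The closest work to ours is \cite{Go}, the only earlier treatment of Theorem \ref{main} that we know. It follows \cite{Sj2}, using semiclassical pseudodifferential operators, Fredholm determinants and a theorem on zeros of holomorphic functions, and it appeals to tangle-free geometry to bound $\omega$. None of these tools appears below.

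We borrow two classical ideas instead. The first is Kahan's use of the Schur form to control the spectrum of a nearly Hermitian matrix \cite{Ka}; see Hansmann \cite{Ha} for versions in infinite dimensions. The second is Pleijel's integration of a resolvent along an open contour \cite{Pl}, which Agmon \cite{Ag} applied to Weyl remainders. Our contribution is to combine them with a resolvent estimate whose right-hand side involves the $L^2$ norm of $\omega$ and is independent of the volume.

\subsection*{Organization of the paper}

Section \ref{s2} proves the resolvent estimate, Theorem \ref{res}. Section \ref{s3} deduces Theorem \ref{comp}, which compares $N_\omega$ with $N_0$ on an arbitrary closed hyperbolic surface. Section \ref{s4} specializes to $\mathcal A_g$ and proves Theorem \ref{main}. The appendix discusses supremum norms and is not used in the proof.

\subsection*{Notation}

Constants implied by $\lesssim$ are universal. We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, and $E_+=\max(E,0)$. We put
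\[
P=-\Delta,\qquad P_\omega=-\Delta_\omega=P+W,\qquad Wu=2\langle\omega,du\rangle-|\omega|^2u,
\]
and
\[
\rho=\min(1,\Inj(X)),\qquad M=\frac{1+\|\omega\|}{\rho}\ge1 .
\]

\section{The difference of the resolvents}\label{s2}

In this section and the next, $X$ and $\omega$ are arbitrary. Let
\[
\tau=\tau(z)=\operatorname{dist}(z,[0,\infty)),\qquad
\mathcal U=\{z\in\mathbb C\setminus\{0\}:\ \tau(z)\ge 8M|z|^{1/2}\}.
\]

\begin{theorem}\label{res}
For $z\in\mathcal U$, the operator $P_\omega-z$ has a compact inverse, and
\[
\|(P_\omega-z)^{-1}-(P-z)^{-1}\|_{\HS}\lesssim\|\omega\|\,|z|^{1/2}\,\tau^{-3/2}.
\]
\end{theorem}

\subsection{Two local estimates}

\begin{lemma}\label{sup}
We have $\|\omega\|_{L^\infty}\le M$.
\end{lemma}

\begin{proof}
Identify the ball $B(x,\rho)$ with $\{|w|<s\}$ in the Poincar\'e disc, where $s=\tanh(\rho/2)\ge\rho/3$. There $\omega=\Re(F\,dw)$ with $F$ holomorphic, and $|\omega|_x=|F(0)|/2$. The $L^2$ norm of a $1$-form is conformally invariant, so the mean value inequality gives $\pi s^2|F(0)|^2\le\|\omega\|^2$. Hence $|\omega|_x\le\|\omega\|/\rho$.
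\end{proof}

\begin{lemma}\label{free}
For $z\in\mathcal U$ and $u\in H^2(X)$,
\begin{gather}
2\|du\|+M\|u\|\le\frac{3|z|^{1/2}}{\tau}\|(P-z)u\|\le\frac{3}{8M}\|(P-z)u\|,\label{energy}\\
\|u\|_{L^\infty}\lesssim\tau^{-1/2}\|(P-z)u\|.\label{sob}
\end{gather}
\end{lemma}

\begin{proof}
By density we may take $u$ smooth. Since $P\ge 0$ is self-adjoint, $\|u\|\le\tau^{-1}\|(P-z)u\|$. As $\tau\le|z|$, this gives
\[
\|du\|^2=\Re\,((P-z)u,u)_{L^2}+\Re z\,\|u\|^2\le 2|z|\tau^{-2}\|(P-z)u\|^2 .
\]
On $\mathcal U$ we have $M\le|z|^{1/2}/8$. Since $2\sqrt2+\frac18<3$, we obtain \eqref{energy}.

Let $G_z(x,y)$ be the kernel of $(-\Delta_{\mathbb H}-z)^{-1}$. The Plancherel formula for radial functions on $\mathbb H$ (see \cite[Introduction, \S4]{He}) gives
\[
\|G_z(x,\cdot)\|_{L^2(\mathbb H)}^2=\int\frac{d\nu(\lambda)}{|\lambda-z|^2}
\le\frac1{4\pi}\int_0^\infty\frac{d\lambda}{|\lambda-z|^2}\le\frac1{4\tau}.
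\]
Given $x\in X$, choose a radial cutoff $\chi\in C_c^\infty(B(x,\rho);[0,1])$ with $\chi(x)=1$, $|d\chi|\lesssim\rho^{-1}\le M$ and $|\Delta\chi|\lesssim\rho^{-2}\le M^2$. The ball is isometric to a ball of $\mathbb H$, so we may regard $\chi u$ as a function on $\mathbb H$. Then $u(x)$ is the integral of $(-\Delta-z)(\chi u)$ against $G_z(x,\cdot)$. By Cauchy--Schwarz,
\[
\tau^{1/2}|u(x)|\le\|(P-z)(\chi u)\|\lesssim\|(P-z)u\|+M\big(2\|du\|+M\|u\|\big).
\]
Now \eqref{sob} follows from \eqref{energy}.
\end{proof}

\subsection{Proof of Theorem \ref{res}}

Write $Wu=|\omega|\,Vu$, with $Vu=0$ at the zeros of $\omega$. By Lemma \ref{sup}, $|Vu|\le2|du|+M|u|$ pointwise, and \eqref{energy} gives $\|Wu\|\le\frac38\|(P-z)u\|$. By a Neumann series, $P_\omega-z$ is invertible and $\|(P-z)u\|\le2\|(P_\omega-z)u\|$. In particular, the inverse is compact. Using \eqref{energy} again,
\begin{equation}\label{op}
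\|V(P_\omega-z)^{-1}\|_{L^2\to L^2}\le6|z|^{1/2}\tau^{-1}.
\end{equation}

By \eqref{sob} and duality, the kernel $K(x,y)$ of $(P-\bar z)^{-1}$ satisfies $\|K(x,\cdot)\|^2\lesssim\tau^{-1}$ for every $x$. Taking adjoints, we get
\begin{equation}\label{hs}
\big\|(P-z)^{-1}|\omega|\big\|_{\HS}^2=\int_X|\omega|_x^2\,\|K(x,\cdot)\|^2\,d\Vol(x)\lesssim\|\omega\|^2\tau^{-1}.
\end{equation}
The theorem follows from \eqref{op}, \eqref{hs} and the resolvent identity
\[
(P-z)^{-1}-(P_\omega-z)^{-1}=(P-z)^{-1}|\omega|\cdot V(P_\omega-z)^{-1}.\tag*{$\square$}
\]

\section{The comparison of the counting functions}\label{s3}

Put $n_\omega(E)=N_\omega((-\infty,E])$. The goal of this section is the following estimate.

\begin{theorem}\label{comp}
There is a universal constant $C_1$ such that for all $E\in\mathbb R$ and $0<\delta\le\sqrt{E_++1}$,
\[
|n_\omega(E)-n_0(E)|\le N_0([E-\delta,E+\delta])+C_1M^4\|\omega\|^2\,\frac{(E_++1)^{3/2}}{\delta^2}.
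\]
\end{theorem}

\subsection{Counting by triangularization}

For a compact operator $B$ and $t>0$, let $m_B(t)$ be the number of its eigenvalues with real part greater than $t$, counted with algebraic multiplicity. The next lemma is a counting form of Kahan's inequality \cite{Ka}.

\begin{lemma}\label{kahan}
Let $A,B$ be compact operators on a separable Hilbert space, with $A$ self-adjoint. Let $0<\eta<t$, and suppose that no eigenvalue of $B$ has real part $t$. Then
\[
m_A(t+\eta)-2\eta^{-2}\|A-B\|_{\HS}^2\le m_B(t)\le m_A(t-\eta)+2\eta^{-2}\|A-B\|_{\HS}^2 .
\]
\end{lemma}

\begin{proof}
Suppose first that the dimension is finite. Choose an orthonormal basis in which $B$ is upper triangular, and let $D=\operatorname{diag}(\Re B_{jj})$. The matrix $A-D$ is Hermitian. Its entries below the diagonal are those of $A-B$, and its diagonal is the real part of the diagonal of $A-B$. Hence
\[
\|A-D\|_{\HS}^2\le2\|A-B\|_{\HS}^2 .
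\]
The spectral subspaces $\{A>t+\eta\}$ and $\{D\le t\}$ meet in a space $F$ of dimension at least $m_A(t+\eta)-m_B(t)$. Every unit vector $v\in F$ satisfies $((A-D)v,v)\ge\eta$. Summing over an orthonormal basis of $F$ gives $\eta^2\dim F\le\|A-D\|_{\HS}^2$, which proves the first inequality. For the second, use $\{D>t\}$ and $\{A\le t-\eta\}$ in the same way.

In general, let $\Pi_k$ be the projection onto the first $k$ vectors of an orthonormal eigenbasis of $A$, and apply the finite-dimensional case to $\Pi_kA\Pi_k$ and $\Pi_kB\Pi_k$. Compression does not increase the Hilbert--Schmidt norm. For large $k$ it leaves $m_A(t\pm\eta)$ unchanged. It also leaves $m_B(t)$ unchanged for large $k$: since $\Pi_kB\Pi_k\to B$ in norm, the Riesz projections for the half-plane $\Re z>t$ converge in norm.
\end{proof}

\subsection{Integration along an arc}

Fix $E\in\mathbb R$ and set
\[
R=|E|+64M^2,\qquad Y=\sqrt{R^2-E^2},\qquad\text{so that}\qquad 64M^2R\le Y^2\le128M^2R .
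\]
If $\Re z\le E$ and $|z|\ge R$, then
\begin{equation}\label{out}
\tau(z)^2\ge|z|^2-E^2\ge(|z|-|E|)\,|z|\ge64M^2|z|,
\end{equation}
so $z\in\mathcal U$. Therefore every eigenvalue of $P_\omega$ with real part less than $E$ lies in
\[
\Omega=\{z:\ |z|<R,\ \Re z<E\},
\]
and $n_\omega(E)$ is finite. The boundary of $\Omega$ consists of the chord $[E-iY,E+iY]$ and an arc $\Gamma\subset\mathcal U$. We orient $\Gamma$ counterclockwise and integrate over this arc only:
\[
f(\lambda)=\frac1{2\pi i}\int_\Gamma\frac{dz}{z-\lambda},\qquad
A=\frac1{2\pi i}\int_\Gamma(z-P)^{-1}dz,\qquad
B=\frac1{2\pi i}\int_\Gamma(z-P_\omega)^{-1}dz .
\]
Both operators are compact. The nonzero eigenvalues of $B$ are the nonzero values of $f$ at the eigenvalues of $P_\omega$, with algebraic multiplicities. To see this, fix $z_0\in\mathcal U$. Then $B=\phi((P_\omega-z_0)^{-1})$, where $\phi(t)=f(z_0+1/t)$ and $\phi(0)=0$, and the spectral mapping theorem applies \cite[Section VII.3]{DS}. Likewise $A=f(P)$.

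\begin{lemma}\label{arc}
The following statements hold.
\begin{enumerate}
\item[(i)] If $\lambda\in\Omega$, then $\Re f(\lambda)>\frac12$. If $\Re\lambda>E$, then $\Re f(\lambda)<\frac12$.
\item[(ii)] For $\lambda\ge0$ we have $f(\lambda)=\frac12-\frac1\pi\arctan\frac{\lambda-E}{Y}$. In particular, $A$ is self-adjoint.
\item[(iii)] $\|A-B\|_{\HS}^2\lesssim\|\omega\|^2R/Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda\notin\partial\Omega$, Cauchy's formula gives
\[
f(\lambda)=\mathbf 1_\Omega(\lambda)+\frac1{2\pi}\int_{-Y}^Y\frac{dy}{\lambda-E-iy}.
\]
With $s=\Re\lambda-E\ne0$, the last term has real part
\[
\frac1{2\pi}\int_{-Y}^Y\frac{s\,dy}{s^2+(y-\Im\lambda)^2}.
\]
This has the sign of $s$ and modulus less than $\frac12$, which proves (i). For real $\lambda\neq E$ the last term equals $\frac1\pi\arctan(Y/s)$. This gives (ii), the case $\lambda=E$ following by continuity.

For $z=Re^{i\theta}\in\Gamma$ with $|\theta|\le\pi$, we have $\tau\ge R|\theta|/\pi$, and $\tau\ge Y$ by \eqref{out}. Theorem \ref{res} now yields
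\[
\|A-B\|_{\HS}\lesssim\|\omega\|R^{1/2}\int_0^\infty\max(Y,\ell/\pi)^{-3/2}\,d\ell\lesssim\|\omega\|R^{1/2}Y^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{comp}}

If $E\le-64M^2$, the half-plane $\Re z\le E$ lies in $\mathcal U$, and $n_\omega(E)=n_0(E)=0$. So let $E>-64M^2$, which gives $R\le128M^2(E_++1)$. We may assume that no eigenvalue of $P_\omega$ has real part $E$. Indeed, the general case follows by approaching $E$ from above, since $n_\omega,n_0$ are right continuous and $N_0([E-\delta,E+\delta])$ is upper semicontinuous in $E$.

Let $\eta=\frac1\pi\arctan(\delta/Y)$. Since $\delta\le\sqrt{E_++1}\le Y$, we have $\delta/(4Y)\le\eta\le\frac14$. By Lemma \ref{arc}(i) and (ii), no eigenvalue of $B$ has real part $\frac12$, and
\[
m_B(\tfrac12)=n_\omega(E),\qquad m_A(\tfrac12\pm\eta)=N_0((-\infty,E\mp\delta)).
\]
The number $n_0(E)$ lies between $m_A(\frac12+\eta)$ and $m_A(\frac12-\eta)$, and these two differ by at most $N_0([E-\delta,E+\delta])$. Lemma \ref{kahan} with $t=\frac12$ therefore gives
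\[
|n_\omega(E)-n_0(E)|\le N_0([E-\delta,E+\delta])+2\eta^{-2}\|A-B\|_{\HS}^2 .
\]
Finally, by Lemma \ref{arc}(iii),
\[
\eta^{-2}\|A-B\|_{\HS}^2\lesssim\frac{\|\omega\|^2RY}{\delta^2}\lesssim\frac{\|\omega\|^2MR^{3/2}}{\delta^2}
\lesssim M^4\|\omega\|^2\frac{(E_++1)^{3/2}}{\delta^2}.\tag*{$\square$}
\]

\section{Proof of the main theorem}\label{s4}

Let $g>g_1:=\max(g_0,3)$, $X\in\mathcal A_g$ and $\|\omega\|\le g^{1/8}$. For $E\in\mathbb R$, apply Theorem \ref{comp} with
\[
\delta=\sqrt{\frac{E_++1}{\log g}} .
\]
If $E+\delta<0$, then $N_0([E-\delta,E+\delta])=0$. Otherwise $E_++1\le E+\delta+1\le2(E_++1)$, and Theorem \ref{monk} gives $N_0([E-\delta,E+\delta])\lesssim\delta\,\Vol(X)$.

By \eqref{Ag}, $\rho\ge g^{-1/24}$, so $M\le2g^{1/6}$. Since $\Vol(X)=4\pi(g-1)$,
\[
M^4\|\omega\|^2\frac{(E_++1)^{3/2}}{\delta^2}\le16\,g^{11/12}(\log g)^{3/2}\,\delta\lesssim\delta\,\Vol(X).
\]
Thus $|n_\omega(E)-n_0(E)|\lesssim\Vol(X)\sqrt{(E_++1)/\log g}$ for every real $E$. We use this at $E=b$ and in the limit $E\uparrow a$, and subtract:
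\[
\frac{|N_\omega([a,b])-N_0([a,b])|}{\Vol(X)}\lesssim\sqrt{\frac{b+1}{\log g}} .
\]
Theorem \ref{main} now follows from Theorem \ref{monk}, because the logarithm in the upper bound is at least $\log2$.\hfill$\square$

\section{Appendix: Supremum norms of harmonic forms do not decay}

\begin{lemma}\label{nodecay}
Every closed oriented hyperbolic surface carries a form $\omega\in\mathcal H^1(X,\mathbb R)$ with $\|\omega\|=1$ and $\|\omega\|_{L^\infty}>(4\pi)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_{2g}$ be an orthonormal basis of $\mathcal H^1(X,\mathbb R)$. The mean of $\sum_j|\omega_j|^2$ over $X$ is $2g/(4\pi(g-1))>1/(2\pi)$. Hence some unit tangent vector $v$ satisfies $S:=\sum_j\omega_j(v)^2>1/(4\pi)$. The form $\omega=S^{-1/2}\sum_j\omega_j(v)\,\omega_j$ has $\|\omega\|=1$ and $\omega(v)=S^{1/2}$.
\end{proof}

For large $g$, \cite[Theorem 4.1]{Go} would give $\|\omega\|_{L^\infty}\le g^{-1/48}\|\omega\|$ for every harmonic form on every $X\in\mathcal A_g\cap\mathcal L_g$, which contradicts Lemma \ref{nodecay}. The error is in \cite[Section 4.2]{Go}. There the vector field generating the dilations $w\mapsto e^tw$ of the upper half-plane is taken to have length $1$, whereas its length is $|w|/\Im w$. In the proof above the supremum norm need not be small: it is bounded by $M$, and a fixed power of $M$ is absorbed by the volume.

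\end{document}
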